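# The zero-error list-decoding capacity of the q/(q−1) channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q/(q-1)$ channel may replace an input symbol by any other symbol. We show that for every fixed $0<\varepsilon<1$, its zero-error capacity with lists of size $\varepsilon q\ln q$ is $\exp(-(1+o(1))q^{1-\varepsilon})$. For every list size $L\ge q-1$, the capacity is $\exp(-\Theta(qe^{-L/q}+\ln q))$. This determines, up to an additive $O(q)$, the list size at which inverse-polynomial rates become possible. The results extend to zero-error list recovery.

## 1. Introduction

Logarithms are natural unless a base is shown, and implied constants are absolute. A symbol of $[q]$ is *missing* in coordinate $i$ of a collection of words if none of the words uses it there.

Call $C\subseteq[q]^n$ a *$(q,K,r)$-code* if every $K$ distinct codewords have a coordinate in which at most $r$ symbols are missing. Put
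$$R(q,K,r)=\limsup_{n\to\infty}\frac1n\ln\max|C|,$$
where the maximum is over such codes of length $n$. These are exactly the zero-error list-recoverable codes with input lists of size $q-r-1$ and output lists of size $K-1$. The zero-error capacity of the $q/(q-1)$ channel with list size $L$, which goes back to Elias [6], is
$$\operatorname{cap}(q,L)=R(q,L+1,0).$$

This capacity is zero for $L<q-1$, exponentially small in $q$ for $L=q-1$, and inverse polynomial for $L\ge q\ln q$. Determining the trade-off between these extremes is the problem studied in [1, 3].

### Previous results

- Fredman and Komlós [7] proved $\operatorname{cap}(q,q-1)=e^{-\Omega(q)}$. Körner [9] proved the same for $L=q$.
- Chakraborty, Radhakrishnan, Raghunathan and Sasatte [3] extended this to $L\le1.58q$.
- Bhandari and Radhakrishnan [1] proved
$$\operatorname{cap}(q,\varepsilon q\ln q)\le\exp(-\Omega(q^{1-6\varepsilon}))\qquad(\varepsilon<1/6).$$
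They remark that a more careful analysis replaces 6 by 4.

I know of no bound going beyond that remark. In particular, superpolynomial decay was open for every $\varepsilon\in[1/4,1)$. The recent tight list-recovery bounds of Brakensiek, Chen, Putterman and Zhang [2] concern the opposite regime, where the alphabet is large compared with both list sizes.

### New results

Throughout, $K\ge q\ge2$ and
$$s=K/q,\qquad m=qe^{-s},\qquad I(r)=m-r-r\ln(m/r)\quad(0\le r\le m),$$
with $I(0)=m$. Thus $m$ is approximately the expected number of symbols missed by $K$ uniform samples.

**Theorem 1.** There is an absolute constant $A$ such that, for all integers $K\ge q\ge2$ and $0\le r\le m$,
$$q^{-A}\exp\big(-(1+A/s)\,I(r)\big)\ \le\ R(q,K,r)\ \le\ q^{A}\exp\Big(-\frac{I(r)}{1+As^{-1/3}}\Big).$$
The right side also bounds $\frac1n\ln|C|$ for every $(q,K,r)$-code with $|C|\ge K^2$.

The upper bound is the new contribution. The lower bound comes from random coding.

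**Corollary 2.**

1. For every fixed $0<\varepsilon<1$, as $q\to\infty$,
$$\operatorname{cap}(q,\lfloor\varepsilon q\ln q\rfloor)=\exp\big(-(1+o(1))\,q^{1-\varepsilon}\big).$$
2. Uniformly over $q\ge2$ and $L\ge q-1$,
$$-\ln\operatorname{cap}(q,L)=\Theta\big(qe^{-L/q}+\ln q\big).$$
3. As $q\to\infty$, we have $\operatorname{cap}(q,L)\ge q^{-O(1)}$ if and only if
$$L\ge q\ln q-q\ln\ln q-O(q).$$

When $L/q$ stays bounded, we determine the exponent only up to a constant factor. In particular, we claim no improvement for perfect hashing ($L=q-1$).

### Method

We start from the approach to $(b,k)$-hashing of Della Fiore, Costa and Dalai [4]. They partition a code into subcodes whose words collide on some coordinates, and pick a subcode with probability proportional to its size. Their key observation is that the resulting mixture behaves better than its worst pair of members. Two distributions that are bad against each other favour different symbols, but the mixture also pairs each of them with itself.

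We use a many-sample form of this idea. Each new codeword is drawn from the mixture of the subcodes containing the earlier codewords. If this mixture strongly favoured the symbols still missing in a coordinate, the earlier codewords would probably have used them already. Lemma 4 quantifies this, in the spirit of Good's missing-mass estimate [8].

As in [3], the subcodes are defined by fixing coordinates that have become dangerous. These coordinates depend on the earlier codewords, which therefore need not be typical of their subcodes. Proposition 3 shows that typicality can be restored at polynomial cost. Its proof uses a description-length argument of the kind used in adaptive data analysis [5].

We quote McDiarmid's inequality [10]. If $Z$ is a function of $t$ independent variables, and changing one variable changes $Z$ by at most 1, then $\Pr[Z\le\mathbb EZ-x]\le e^{-2x^2/t}$ for $x>0$.

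## 2. Reduction to one coordinate

Put $t_0=\lfloor q/2\rfloor$, and let $G:\{0,\dots,q\}\to[0,\infty)$. A *$G$-process* is a sequence $(u_t)_{t_0\le t\le K}$ of random nonnegative integers, adapted to a filtration $(\mathcal F_t)$, such that:

- $u_{t_0}$ is distributed as the number of symbols missed by $t_0$ i.i.d. samples from some distribution on $[q]$;
- $u_{t+1}\in\{u_t,u_t-1\}$, and $\Pr[u_{t+1}<u_t\mid\mathcal F_t]\le G(u_t)/t$.

**Proposition 3.** Let $0<p\le1$, and let $b$ be real with $r+1\le b\le q-t_0$. Assume the following.

**(H1)** For any independent random symbols with laws $\nu_1,\dots,\nu_t$ on $[q]$, the set $U$ of missing symbols satisfies $\Pr\big[\sum_j\nu_j(U)>G(|U|)\big]\le p$.

**(H2)** Every $G$-process satisfies $\Pr[u_K\le b]\le p$.

Then every $(q,K,r)$-code $C\subseteq[q]^n$ of size $M\ge K^2$ satisfies
$$\ln M\le52K^2\Lambda^2pn,\qquad\text{where }\Lambda=\ln(eq/p).$$

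**Proof.** For $x\in C$ and $T\subseteq[n]$, let $C[x,T]$ be the set of codewords agreeing with $x$ on $T$. Given codewords $x_1,\dots,x_t$ and a set $T$, define:

- $U_i$, the set of symbols missing in coordinate $i$ of $x_1,\dots,x_t$;
- $\nu_{j,i}$, the law of the $i$-th symbol of a uniform element of $C[x_j,T]$.

Call coordinate $i$ *surprising* if $\sum_{j\le t}\nu_{j,i}(U_i)>G(|U_i|)$. A coordinate in $T$ is never surprising, because the sum is then zero.

**The process.** Put $a=2Kpn$. Start with $T=\emptyset$ and independent uniform codewords $x_1,\dots,x_{t_0}$. For $t=t_0,\dots,K-1$, round $t$ has three steps.

1. *Forced moves.* Add to $T$ every coordinate $i\notin T$ that has been marked or has $|U_i|\le b$.
2. *Clean-up moves.* While more than $a$ coordinates are surprising, add a uniformly random surprising coordinate to $T$ and recompute which coordinates are surprising. When the loop ends, mark the remaining surprising coordinates.
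3. *Sampling.* Choose $J_t$ uniformly from $[t]$, and then $x_{t+1}$ uniformly from $C[x_{J_t},T]$.

In step 3, $U_i$ loses at most one symbol, and it loses none if $i\in T$. Initially $|U_i|\ge q-t_0\ge b$. Step 1 therefore keeps $|U_i|\ge\lfloor b\rfloor\ge r+1$ for every $i$. Since $C$ is a $(q,K,r)$-code,
$$x_1,\dots,x_K\text{ are never all distinct.}\tag{1}$$

**There are few forced moves.** Fix $i$. Let $u_t$ be $|U_i|$ after $t$ codewords, except that we hold this sequence constant once $i$ is marked. Let $\mathcal F_t$ be the history through step 2 of round $t$, and let $\mathcal F_K$ be the whole history.

If $i$ is still unmarked after step 2, it is not surprising. The conditional probability of a decrease is then
$$\frac1t\sum_{j\le t}\nu_{j,i}(U_i)\le\frac{G(u_t)}t.$$
Hence $(u_t)$ is a $G$-process.

A coordinate added by a forced move is either marked at some time or has $u_K\le b$. At most $Ka$ coordinates are marked. By (H2), the expected number of forced moves is at most $Ka+pn\le3K^2pn$. With $\tau=12K^2pn$, Markov's inequality gives
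$$\Pr[\text{more than }\tau\text{ forced moves}]\le\tfrac14.\tag{2}$$

**Schedules.** A *schedule* records the set of (round, coordinate) pairs of the forced moves and the ordered sequence of such pairs for the clean-up moves. We use complete schedules, and also schedules cut off immediately after a clean-up move.

The number of sets of at most $\tau$ pairs is at most
$$\sum_{f\le\tau}\binom{Kn}{f}\le B:=p^{-\tau}(1+p)^{Kn},\qquad\text{and}\qquad\ln B\le13K^2\Lambda pn.$$
So there are at most $B(Kn)^c$ schedules of each kind with at most $\tau$ forced moves and exactly $c$ clean-up moves.

For a fixed schedule $\sigma$, let $\Pr_\sigma$ denote the *oblivious* process. It samples codewords as above, but enlarges $T$ according to $\sigma$ whatever the codewords are. It stops where $\sigma$ ends. Let $S_\sigma$ be the event that each clean-up coordinate of $\sigma$ is surprising just before it is added.

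Suppose that $\sigma$ has $c$ clean-up moves. For every event $\mathcal E$ determined by the codewords and indices sampled up to the end of $\sigma$,
$$\Pr[\text{the real process follows }\sigma,\text{ and }\mathcal E]\le a^{-c}\Pr\nolimits_\sigma[S_\sigma\cap\mathcal E].\tag{3}$$
To see this, fix all these codewords and indices, and write the probability of the resulting path as a product. The sampling factors are the same in both processes. In the real process, the deterministic rules contribute factors 0 or 1. Each clean-up move contributes at most $1/a$, and contributes 0 unless its coordinate is surprising. Summing over paths gives (3).

**Two properties of the oblivious process.** At any moment, call the indices $J$ chosen so far and the restrictions $x_j|_T$ the *revealed data*. Given these data, the $x_j$ are independent and uniform on their classes $C[x_j,T]$.

This holds initially. Adding a coordinate to $T$ conditions each $x_j$ on a function of itself, which preserves the property. Step 3 draws a fresh uniform element of a class determined by the revealed data, which also preserves it.

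By (H1), each clean-up coordinate is therefore surprising with conditional probability at most $p$, given the data revealed before it is added. Whether it was surprising is determined by the data revealed once it is added. Hence
$$\Pr\nolimits_\sigma[S_\sigma]\le p^c.\tag{4}$$

Next, under $\Pr_\sigma$ each $x_j$ is marginally uniform on $C$, because resampling within a class of a fixed partition preserves the uniform law. The same is true of $x_{J_t}$. There are at most $q^{|T|}$ classes, so
$$\Pr\nolimits_\sigma\big[x_{t+1}\in\{x_1,\dots,x_t\}\big]\le t\,\mathbb E_\sigma\frac1{|C[x_{J_t},T]|}\le\frac{t\,q^{|T|}}M.\tag{5}$$

**There are few clean-up moves.** Put
$$h=\lceil\log_2(4B)\rceil\le3+19K^2\Lambda pn.$$
Consider runs with at most $\tau$ forced moves and at least $h$ clean-up moves. Cut each of them off after its $h$-th clean-up move. By (3) and (4), their total probability is at most
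$$B(Kn)^ha^{-h}p^h=B2^{-h}\le\tfrac14.$$

Together with (2), this shows that with probability at least $1/2$ there are at most $\tau$ forced moves and fewer than $h$ clean-up moves. Every such run repeats a codeword, by (1). Summing (3) and (5) over complete schedules gives
$$\frac12\le B\sum_{c<h}(2p)^{-c}\cdot\frac{K^2q^{\tau+h}}{2M}\le\frac{BK^2q^\tau(q/p)^h}M.$$
Therefore
$$\ln M\le44K^2\Lambda^2pn+3\Lambda+\ln(2K^2).\tag{6}$$

**Removing the additive term.** Draw $K$ independent uniform codewords, keeping $T=\emptyset$. Since $M\ge K^2$, they are distinct with probability at least $1/2$. In that case some coordinate misses at most $r\le b$ symbols.

By (H1), a fixed coordinate is surprising at some time $t_0\le t<K$ with probability at most $(K-1)p$. Its missing count, held constant from the first such time, is a $G$-process. By (H2), the coordinate therefore ends with at most $b$ missing symbols with probability at most $Kp$.

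Thus $Kpn\ge1/2$. Consequently $3\Lambda+\ln(2K^2)\le4K\Lambda\le8K^2\Lambda pn$, and (6) gives the claim. ∎

## 3. The mass of the missing symbols

For $E\ge1$, define
$$G_E(u)=u\ln(q/u)+2\sqrt{Eu}+E,\qquad G_E(0)=E.$$

**Lemma 4.** Hypothesis (H1) holds for $G=G_E$ whenever $p\ge\min(1,qe^{-E})$.

**Proof.** Let $\lambda=\sum_j\nu_j$. For every $V\subseteq[q]$,
$$\Pr[V\subseteq U]=\prod_j(1-\nu_j(V))\le e^{-\lambda(V)}.$$
Hence $Z_v=\sum_{V\subseteq U,\,|V|=v}e^{\lambda(V)}$ has mean at most $\binom qv$. With probability at least $1-qe^{-E}$, we have $Z_v\le e^E\binom qv$ for all $1\le v\le q$. We show that this implies $\lambda(U)\le G_E(u)$, where $u=|U|$. The case $u=0$ is trivial.

For $1\le v\le u$, Jensen's inequality gives $Z_v\ge\binom uv e^{v\lambda(U)/u}$. Also,
$$\ln\frac{\binom qv}{\binom uv}\le v\ln\frac qu-\sum_{l=0}^{v-1}\ln\Big(1-\frac lu\Big)\le v\ln\frac qu-\int_0^v\ln\Big(1-\frac zu\Big)dz\le v\ln\frac qu+\frac{v^2}u.$$
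It follows that
$$\lambda(U)\le u\ln(q/u)+v+Eu/v.$$
Take $v=\lceil\sqrt{Eu}\,\rceil$ if $E\le u$, and $v=u$ otherwise. In both cases $v+Eu/v\le2\sqrt{Eu}+E$. ∎

## 4. A tail bound for $G_E$-processes

**Lemma 5.** There is an absolute constant $A_0>0$ with the following property. Let $1\le b\le m$ and $0<\varphi\le m$. Put $E=\varphi^2/m$ and $w=\ln(m/b)$, and assume $\ln q\le E\le q/25$. Then every $G_E$-process satisfies $\Pr[u_K\le b]\le e^{-E}+e^{-\Gamma}$, where
$$\Gamma=\varphi s\ln\Big(1+\frac ws\Big)-\Big[(b+\varphi)\ln\Big(1+\frac\varphi b\Big)-\varphi\Big]-A_0\frac{\varphi^2}{sb}.$$

**Proof.** The assumptions force $q>100$ and $E>1$.

**The initial value.** By convexity,
$$\mathbb Eu_{t_0}\ge q(1-1/q)^{q/2}\ge qe^{-1/2}-1.$$
Put $u_*=qe^{-1/2}-\sqrt{Eq}$. Then $\mathbb Eu_{t_0}-u_*\ge\frac12\sqrt{Eq}$, so McDiarmid's inequality gives $\Pr[u_{t_0}<u_*]\le e^{-E}$. Note that $u_*\ge(e^{-1/2}-\frac15)q>q/e\ge b$.

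**A supermartingale.** For $z\in[b,u_*]$, put
$$y=y(z)=\ln(q/z)\ge\tfrac12,\qquad g(z)=zy+2\sqrt{Ez}+4E.$$
If $u\le q$ and $z\in[u-1,u]\cap[b,u_*]$, then $u\ln(q/u)\le zy+\ln q$ and $\sqrt{Eu}\le\sqrt{Ez}+E$. Hence $G_E(u)\le g(z)$.

Let $\theta=s\varphi$, and define
$$F(u)=\int_{[b,u_*]\cap[u,\infty)}\ln\Big(1+\frac\theta{g(z)}\Big)dz.$$
Then $e^{F(u-1)-F(u)}\le1+\theta/G_E(u)$, so
$$\mathbb E\big[e^{F(u_{t+1})}\mid\mathcal F_t\big]\le(1+\theta/t)\,e^{F(u_t)}.$$
We have $F(u)=0$ for $u\ge u_*$ and $F(u)=F(b)$ for $u\le b$. Moreover, $\sum_{t=t_0}^{K-1}1/t\le\ln(2s)+O(1/q)$. Markov's inequality now gives
$$\Pr[u_{t_0}\ge u_*,\ u_K\le b]\le\exp\big(\theta\ln(2s)+O(\theta/q)-F(b)\big).\tag{7}$$

**Estimating $F(b)$.** First, on $[b,u_*]$,
$$(s/y)^2\le1+O\big(s^{-1}(z/b)^{1/4}\big).\tag{8}$$
This is clear if $y\ge s$. Otherwise put $d=s-y=\ln(z/m)\le\ln(z/b)$. Then $s/y\le1+2d$, and (8) follows from
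$$\Big(\frac sy\Big)^2-1=\frac ds\cdot\frac sy\Big(\frac sy+1\Big)\le\frac{d(1+2d)(2+2d)}s=O\Big(\frac{e^{d/4}}s\Big).$$

Let $\psi(x)=x-\ln(1+x)$, so that $0\le\psi'(x)\le x$ for $x\ge0$. Since $g\ge zy$,
$$\ln\Big(1+\frac\theta g\Big)\ge\frac\theta{zy}-\frac{\theta(2\sqrt{Ez}+4E)}{(zy)^2}-\psi\Big(\frac sy\cdot\frac\varphi z\Big).$$
Now use (8), the identity $\theta/y^2=(\varphi/s)(s/y)^2$, and the inequality $\psi(cx)\le\psi(x)+\frac12\max(c^2-1,0)x^2$. They give
$$\ln\Big(1+\frac\theta g\Big)\ge\frac\theta{zy}-\psi\Big(\frac\varphi z\Big)-O\bigg(\frac{(z/b)^{1/4}}s\Big(\frac{\varphi\sqrt E}{z^{3/2}}+\frac{\varphi E+\varphi^2}{z^2}\Big)\bigg).$$

We integrate the three terms. Since $y(b)=s+w$ and $y(u_*)=\frac12+O(\sqrt{E/q})$,
$$\int_b^{u_*}\frac{dz}{zy}=\ln\frac{y(b)}{y(u_*)}=\ln(2s)+\ln\Big(1+\frac ws\Big)-O\big(\sqrt{E/q}\big).$$
An antiderivative of $\psi(\varphi/z)$ is $-(z+\varphi)\ln(1+\varphi/z)$, so
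$$\int_b^{u_*}\psi(\varphi/z)\,dz\le\int_b^\infty\psi(\varphi/z)\,dz=(b+\varphi)\ln(1+\varphi/b)-\varphi.$$
Since $E\le\varphi$ and $E\le\varphi^2/b$, the error term integrates to
$$O\Big(s^{-1}\big(\varphi\sqrt{E/b}+(\varphi E+\varphi^2)/b\big)\Big)=O\Big(\frac{\varphi^2}{sb}\Big).$$
Finally,
$$\theta/q\le\theta\sqrt{E/q}=se^{-s/2}\varphi^2/m=O\Big(\frac{\varphi^2}{sb}\Big).$$
So the right side of (7) is at most $e^{-\Gamma}$ for a suitable absolute constant $A_0$. ∎

## 5. The upper bound in Theorem 1

We have $I(z)=\int_z^m\ln(m/x)\,dx$, so $I$ decreases on $[0,m]$. The inequality $\ln(m/x)\ge1-x/m$, applied to this integral and to the definition of $I$, gives
$$\frac{(m-z)^2}{2m}\le I(z)\le\frac{(m-z)^2}m.\tag{9}$$

Let $A_1$ be a sufficiently large absolute constant. If $I(r)\le A_1\ln q$, the trivial bound $|C|\le q^n$ suffices once $A\ge A_1+1$.

So assume $I(r)>A_1\ln q$. Then $m-r\ge I(r)>1$. Hence $r+1<m$ and $K\le q\ln q\le q^2$. Put $I'=I(r+1)$. Then
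$$I'\ge I(r)-\int_0^1\ln(m/x)\,dx\ge I(r)-1-\ln q\ge I(r)/2.\tag{10}$$

We claim that there are $b\in[r+1,m]$ and $\varphi$ satisfying the assumptions of Lemma 5, with
$$\min(E,\Gamma)\ge\gamma:=\frac{I'}{1+A_2s^{-1/3}}\tag{11}$$
for an absolute constant $A_2$. Let $s_0$ be a sufficiently large absolute constant.

**Case $s\ge s_0$.** Take $b=\max(r+1,m/\sqrt s)$ and $\varphi=m-b$. Then $E\ge I(b)$ by (9), and $E\le m\le q/25$. Since $I'\le m$,
$$I(b)=\min\big(I',\,I(m/\sqrt s)\big)\ge\Big(1-\frac{1+\ln s}{\sqrt s}\Big)I'.$$
In particular $E\ge I'/2\ge\ln q$.

We have $s\ln(1+w/s)\ge w-w^2/(2s)$. The inequality $\ln x\le(x-1)/\sqrt x$ for $x\ge1$ gives $w\le\varphi/\sqrt{mb}$, so $\varphi w^2\le\varphi^2/b$. Therefore
$$\Gamma\ge\varphi w-mw+\varphi-O\Big(\frac{\varphi^2}{sb}\Big)=I(b)-O\Big(\frac{\varphi^2}{sb}\Big)\ge\big(1-O(s^{-1/2})\big)I(b).$$
The last step uses $b\ge m/\sqrt s$ and (9). This proves (11) in this case.

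**Case $1\le s<s_0$.** Take
$$b=\max(r+1,m/2),\qquad D=m-b,\qquad\eta=\frac1{6+4A_0},\qquad\varphi=\eta D.$$
Since $D\ge(m-r-1)/2$, (9) gives $E\ge\eta^2I'/4$. This is at least $\ln q$ when $A_1$ is large. Also $E\le m/36\le q/25$.

Here $D/m\le w\le\ln2$, so $s\ln(1+w/s)\ge\ln(1+w)\ge D/(2m)$. The square bracket in $\Gamma$ is at most $\varphi^2/b$. Using $b\ge m/2$, we get
$$\Gamma\ge\Big(\frac\eta2-2(1+A_0)\eta^2\Big)\frac{D^2}m=\eta^2\frac{D^2}m=E.$$
Thus (11) holds once $A_2\ge4s_0^{1/3}/\eta^2$.

**Conclusion.** Put $p=\min(1,qe^{-\gamma})$. By (11), Lemmas 4 and 5 give (H1) and (H2) for $G_E$. We also have $b\le q/e\le q-t_0$ and $\Lambda\le1+\ln q+\gamma\le2q$. For $|C|\ge K^2$, Proposition 3 and (10) yield
$$\frac{\ln|C|}n\le208\,q^7e^{-\gamma}\le208e\,q^8\exp\Big(-\frac{I(r)}{1+A_2s^{-1/3}}\Big).$$
This is the upper bound of Theorem 1. ∎

## 6. The lower bound in Theorem 1

We may assume $K\le q^2$. For $K\ge q^2$ we have $m<1$ and $r=0$, so larger $K$ follow by monotonicity in $K$ after increasing $A$.

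Let $P$ be the probability that $K$ independent uniform symbols miss at most $r$ symbols. Choose $\lfloor e^{Pn/K}\rfloor$ independent uniform words. A given $K$-set of them violates the code condition with probability at most $e^{-Pn}$. So some choice has no violating $K$-set. In that choice no word occurs $K$ times, since $r<q-1$. Hence $R(q,K,r)\ge P/K$, and it remains to bound $P$.

Write $r=(1-\delta)m$. By (9), $I(r)\ge\delta^2m/2$.

**Case $\delta>s/4$.** Then $s<4$ and $\delta>1/4$, so $I(r)=\Omega(q)$. The bound $P\ge q!/q^q\ge e^{-q}$ suffices.

**Case $\delta\le s/4$.** Put $\mu=s-2\delta/s\ge1/2$. Let $N_1,\dots,N_q$ be independent Poisson variables of mean $\mu$, and let $N$ be their sum. Let $\mathcal B$ be the event that exactly $r$ of them vanish. Then $\mathbb E[N\mid\mathcal B]=(q-r)f(\mu)$, where
$$f(x)=\frac x{1-e^{-x}}=\frac x2+\frac x2\coth\frac x2.$$
We have $f'\ge1/2$ and $se^{-s}/(1-e^{-s})^2=s/(2\sinh(s/2))^2\le1/s$. Therefore
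$$f(\mu)\le f(s)-\frac\delta s\le\frac s{1-e^{-s}+\delta e^{-s}}=\frac K{q-r}.$$
By Markov's inequality, $\Pr[N\le K\mid\mathcal B]\ge1/(K+1)$.

Given $N$, the $N_j$ are the symbol counts of $N$ uniform samples. Further samples cannot increase the number of missing symbols, so $P\ge\Pr[\mathcal B]/(K+1)$.

Put $m'=qe^{-\mu}=m(1+O(\delta/s))$. The standard estimate for a binomial probability gives $\Pr[\mathcal B]\ge e^{-\Delta}/(q+1)$, where
$$\Delta=r\ln\frac r{m'}+(q-r)\ln\frac{q-r}{q-m'}.$$
Applying $\ln(1+x)\le x$ to the second term gives
$$\Delta\le I(r)+\int_m^{m'}\Big(1-\frac rz\Big)dz+\frac{(m'-r)^2}{q-m'}.$$
Here $m'-r=O(\delta m)$ and $q-m'=\Omega(q)$. The last two terms are therefore $O(\delta^2m/s)$ and $O(\delta^2me^{-s})$. Hence $\Delta\le(1+O(1/s))I(r)$, which completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Apply Theorem 1 with $r=0$ and $K=L+1$, so that $I(0)=m=qe^{-(L+1)/q}$.

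For part 1, we have $s\to\infty$ and $m=(1+o(1))q^{1-\varepsilon}$. The factors $q^{\pm A}$ are absorbed into the error term.

For part 2, Theorem 1 gives
$$\Omega(m)-O(\ln q)\le-\ln\operatorname{cap}(q,L)\le O(m+\ln q).$$
Each codeword is compatible with $(q-1)^n$ channel outputs, and each output with at most $L$ codewords. Hence $\operatorname{cap}(q,L)\le\ln\frac q{q-1}$, and so $-\ln\operatorname{cap}(q,L)=\Omega(\ln q)$. Combining the two lower bounds gives $\Omega(m+\ln q)$.

By part 2, the capacity is at least $q^{-O(1)}$ exactly when $qe^{-L/q}=O(\ln q)$. This is part 3. ∎
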